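\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bc}{\mathbf{c}}
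\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Frac}{Frac}

\title{On anticyclotomic Kolyvagin systems without the congruence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a self-dual Galois representation of rank two over a complete local ring. We show that, if $T$ is strongly irreducible, every norm-compatible system of classes over the ring class fields of an imaginary quadratic field yields an unmodified universal Kolyvagin system, and that no congruence relation is needed. If the residual image contains a nontrivial scalar, we obtain a classical Kolyvagin system, indexed by all inert primes. With the congruence relation, the same conclusions hold whenever the image contains an open group of $p$-adic scalars; without it they can fail. This strengthens theorems of Mastella and Zerman. For the anticyclotomic twist of $T$ the construction works with the finite-singular map twisted by Frobenius, and we prove that this twist cannot be removed.
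\end{abstract}

\maketitle

\section{Introduction}

Kolyvagin's work on Heegner points \cite{Kol}, for which see also \cite{Gro} and \cite{McC}, rests on two properties of these points. A norm relation between ring class fields makes the derivative classes descend, and a congruence at the auxiliary primes computes their ramification. Mazur and Rubin \cite{MR} called the outcome of such a descent a Kolyvagin system, and Howard \cite{How} adapted their notion to Heegner points. In the setting of \cite{Rub} and \cite{MR} the congruence need not be assumed: it follows from the norm relations along a $\Z_p$-extension in which no finite prime splits completely \cite[\S IV.8]{Rub}. This argument does not apply to inert primes, which split completely in the anticyclotomic tower.

Mastella and Zerman \cite{MZ} take both properties as the axioms of an anticyclotomic Euler system. They assume residual irreducibility, a big image condition and a condition on the class number, and construct a \emph{modified} universal Kolyvagin system on a special set of primes. Here ``modified'' means that the finite-singular map is composed with an automorphism $\chi_{n,\ell}$. They explain in \cite[\S2.7]{MZ} that they were unable to remove these automorphisms. Modified systems also appear in the later works \cite{Zer} and \cite{DLVZ} on Hida families, and in the work of Marannino and Zerman \cite{MaZ} on ultra-Kolyvagin systems over discrete valuation rings. In this article we decide when the modification can be removed, we extend the system to all primes, and we dispense with the congruence for strongly irreducible representations.

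Let $p$ be an odd prime and $K$ an imaginary quadratic field of discriminant $D_K\neq-3,-4$. Let $R$ be a complete Noetherian local ring without $p$-torsion, with finite residue field of characteristic $p$. Let $T$ be a free $R$-module of rank $2$ and $\rho\colon G_\Q\to\Aut_R(T)$ a continuous representation, unramified outside $Np$, whose determinant is the cyclotomic character $\chi$. Write $\cP$ for the set of primes $\ell\nmid Np$ inert in $K$ and $\cN$ for the set of their squarefree products. Put
\[
t_\ell=\Tr\rho(\mathrm{Fr}_\ell),\qquad I_\ell=(\ell+1,t_\ell),\qquad I_n=\sum_{\ell\mid n}I_\ell .
\]
Denote by $K[n]$ the ring class field of conductor $n$. A \emph{norm-compatible system} is a family of classes $\bc(n)\in H^1(K[n],T)$, $n\in\cN$, unramified outside $Np$, such that
\begin{equation}\tag{E1}
\cor^{K[n\ell]}_{K[n]}\bc(n\ell)=a_\ell\,\bc(n),
\end{equation}
where $a_\ell$ is a fixed unit multiple of $t_\ell$. Its basic class is $\bc_K=\cor^{K[1]}_K\bc(1)$. It is an Euler system in the sense of \cite{MZ} if it also satisfies the congruence (E2), which says that $\bc(n\ell)$ and $\mathrm{Fr}_\ell\,\bc(n)$ agree locally above $\ell$. We consider the following conditions, in which $\bar\rho$ is the residual representation and $k(\fp)=\Frac(R/\fp)$.
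\begin{itemize}[leftmargin=3.5em]
\item[(SI)] For every associated prime $\fp$ of $R$, every open subgroup of $G_\Q$ acts irreducibly on $T\otimes_R\overline{k(\fp)}$.
\item[(Sc)] $\rho(G_\Q)$ contains an open subgroup of the scalars $\Z_p^\times$.
\item[(Z)] $\bar\rho(G_K)$ contains a scalar other than $1$.
\item[(Irr)] $\bar\rho|_{G_K}$ is absolutely irreducible.
\end{itemize}
Condition (SI) holds at every $p$ for elliptic curves and newforms without complex multiplication. The assumptions of \cite{MZ} imply (Sc) and (Irr), and also (Z) when $p\ge5$.

\begin{theoremx}[Theorem \ref{thm:main}]\label{thm:A}
Let $\{\bc(n)\}$ be a norm-compatible system for $T$. Assume either \emph{(SI)}, or both \emph{(Sc)} and \emph{(E2)}. Then there is an unmodified universal Kolyvagin system $\kappa$ for $T$, on the whole of $\cP$, with $\kappa(1)=\bc_K$. Under \emph{(Z)} one can take for $\kappa$ a Kolyvagin system in the sense of \cite{How}, with
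\[
\kappa(n)\in H^1(K,T/I_nT)\quad\text{for every }n\in\cN .
\]
\end{theoremx}

There is no hypothesis of residual irreducibility, and none on the class number, on $\gcd(D_K,Np)$ or on the units relating $a_\ell$ to $t_\ell$. If $R$ is a domain and $T\otimes\Frac(R)$ is irreducible, one of (SI) and (Sc) holds automatically (Lemma \ref{lem:hyp}), so for Euler systems no big image hypothesis remains. Under (Z) and (Irr) the system $\kappa$ is characterized by a congruence with the derivative classes, and it depends linearly on $\bc$. Theorem \ref{thm:main} also covers Euler systems given only on the special set of primes used in \cite{MZ}.

Now let $K_\infty/K$ be the anticyclotomic $\Z_p$-extension and $T^{\ac}=T\hat\otimes\,\Z_p[[\Gal(K_\infty/K)]]$. Here the answer is different.

\begin{theoremx}[Theorems \ref{thm:iw} and \ref{thm:nogo}]\label{thm:B}
\emph{(i)} Theorem \ref{thm:A} holds for $T^{\ac}$ and $p$-complete systems, with the finite-singular map at $\ell$ twisted by $\rho(\mathrm{Fr}_\ell)\otimes1$.

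\emph{(ii)} Assume \emph{(Sc)} and \emph{(Irr)}. Then every unmodified universal Kolyvagin system for $T^{\ac}$ has $\kappa(1)=0$.
\end{theoremx}

One might hope to omit (E2) under (Sc) as well. This is not possible.

\begin{theoremx}[Theorem \ref{thm:example}]\label{thm:C}
There are $K$, $R$ and $T$ satisfying all the assumptions of \cite{MZ}, and a norm-compatible system for $T$ whose basic class is not of the form $\kappa(1)$ for any unmodified universal Kolyvagin system $\kappa$.
\end{theoremx}

As in \cite{MZ}, these statements impose no local condition at the primes dividing $Np$. The construction preserves any conjugation-stable local conditions that the derivative classes satisfy, but these must be checked in each example. We do not know whether (Z) is necessary for the last assertion of Theorem \ref{thm:A}.

Section \ref{sec:main} treats $T$ and $T^{\ac}$ together, in two steps. The first starts from a cocycle identity of Nekov\'a\v r \cite[\S9]{Nek}, which is also the key formula of \cite{MZ}. The term controlled by (E2) drops out of this identity when $\ell+1$ is much more divisible than $t_\ell$, so the derivative classes satisfy the Kolyvagin relations at such primes. The idea that a hypothesis on the Galois image can stand in for a congruence is present in \cite[Chapter IX]{Rub}, and our construction of the derivative classes is a variant of that in \cite[Chapter IV]{Rub}. The second step is the main point: any prime can be exchanged for one of these special primes, by an explicit formula that comes from global duality (Lemma \ref{lem:exchange}). In core rank one, Mazur and Rubin exchange primes in order to determine the module of Kolyvagin systems \cite[Chapter 4]{MR}. Our argument needs no such structure theorem. Section \ref{sec:iw} proves Theorem \ref{thm:B}, and Section \ref{sec:ex} contains examples and the proof of Theorem \ref{thm:C}.

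\subsection{Notation}
We fix a complex conjugation $\tau\in G_\Q$ and a generator of $\Z_p(1)$. We write $\bar T$ for the residual module and $K(T)$ for the extension of $K$ cut out by $T$. Let $\Sigma$ be the set of primes dividing $Np$. For a finite set $S\supseteq\Sigma$ of rational primes, $H^1_S(M)\subseteq H^1(K,M)$ is the group of classes unramified outside $S$. A class is \emph{trivial at $S$} if its localizations at all places above $S$ vanish. The Cartier dual of a finite module $M$ is $M^D$. For $Q\subseteq\cP$, the set of squarefree products of primes of $Q$ is $\cN(Q)$. Finally, $\cP_\tau\subseteq\cP$ is the set of primes whose Frobenius is conjugate to $\tau$ in $\Gal(K(\bar T)/\Q)$.

\section{Norm-compatible systems and Kolyvagin systems}\label{sec:main}

\subsection{The arithmetic setting}
Let $\Gamma$ be either the trivial group or $\Gal(K_\infty/K)$, with topological generator $\gamma$. Put $A=R[[\Gamma]]$, let $\fm$ be its maximal ideal and let $\psi\colon G_K\to\Gamma\subseteq A^\times$ be the tautological character. Put $\TT=T\otimes_RA$ and extend each $\rho(g)$ to $\TT$ by $A$-linearity. We let $g\in G_K$ act on $\TT$ as $\psi(g)\rho(g)$, so that $\TT$ is $T$ or $T^{\ac}$. Fix a perfect alternating $A$-bilinear form $e$ on $\TT$. We regard the $I_n$ as ideals of $A$.

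For $\ell\in\cP$, let $\lambda$ be the prime of $K$ above $\ell$. Choose a place of $\bar\Q$ above it, a Frobenius element $\phi_\ell\in G_\Q$ at this place, and an element $\sigma_\ell$ of its inertia group that generates the tame quotient. Then $F_\ell:=\rho(\phi_\ell)$ satisfies
\begin{equation}\label{eq:CH}
F_\ell^2-1=t_\ell F_\ell-(\ell+1).
\end{equation}
Ring class fields are generalized dihedral over $\Q$, so $\phi_\ell^2$ is trivial on all of them and on $K_\infty$. In particular it acts on $\TT$ as $F_\ell^2$. Put $\Delta_n=\Gal(K[n]/K)$. Its subgroup $\Gal(K[n]/K[1])$ is the direct product of the cyclic groups of order $\ell+1$ generated by the $\sigma_\ell$ for $\ell\mid n$.

\subsection{Local cohomology and duality}
Let $M$ be a pro-$p$ module killed by $\ell+1$ on which $G_{K_\lambda}$ acts trivially, for instance a quotient of $\TT/I_\ell\TT$. The maps
\[
f_\ell(x)=x(\phi_\ell^2),\qquad s_\ell(x)=x(\sigma_\ell)
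\]
identify $H^1(K_\lambda,M)$ with $M\oplus M$. The unramified classes form $\ker s_\ell$. The transverse classes, that is, those split by the completion of $K[\ell]$, form $\ker f_\ell$.

If $p^k\,\|\,\ell+1$, the cup product on $H^1(K_\lambda,\Z/p^k)$ is perfect and alternating. After replacing $\sigma_\ell$ by another generator, we may therefore assume that
\begin{equation}\label{eq:cup}
\inv_\lambda(x\cup y)=[f_\ell x,s_\ell y]-[s_\ell x,f_\ell y]
\end{equation}
for every pairing $[\,,]\colon M\times M'\to B(1)$ between finite modules of this kind, where $B$ is a finite $\Z/p^k$-module.

We use Poitou--Tate duality in the following form \cite[Theorem 2.3.4]{MR}.
\begin{itemize}[leftmargin=3.5em]
\item[(PT)] Let $M$ be finite of $p$-power order and unramified outside $S\supseteq\Sigma$, and let $\ell\in\cP\setminus S$. Prescribe local classes at the places above $S$, and a class modulo unramified classes at $\lambda$. These come from an element of $H^1_{S\cup\{\ell\}}(M)$ if and only if the sum of their local pairings with every element of $H^1_S(M^D)$ is zero.
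\end{itemize}

Let $\fa\supseteq I_\ell$ be a proper open ideal of $A$ and $W=\TT/\fa\TT$. Then $W$ has a basis in which $F_\ell=\operatorname{diag}(1,-1)$. The form $(w,w')_\ell=e(w,F_\ell w')$ is perfect and symmetric. In such a basis the adjoint for this form is
\begin{equation}\label{eq:adj}
\begin{pmatrix}y_{11}&y_{12}\\y_{21}&y_{22}\end{pmatrix}^{*}=\begin{pmatrix}y_{22}&y_{12}\\y_{21}&y_{11}\end{pmatrix}.
\end{equation}
In particular, \emph{an endomorphism $Y$ with $Y^*=-Y$ is a scalar multiple of $F_\ell$}. The next lemma is the reciprocity law for the pairing of \cite[\S1.3]{How}.

\begin{lemma}\label{lem:rec}
Let $Q\subseteq\cP$ be a finite set with $I_\ell\subseteq\fa$ for $\ell\in Q$, and let $S\supseteq\Sigma$ be disjoint from $Q$. If $x,y\in H^1_{S\cup Q}(W)$ and $x$ is trivial at $S$, then
\[
\sum_{\ell\in Q}\psi(\tau\phi_\ell^{-1})\bigl((f_\ell x,s_\ell y)_\ell+(s_\ell x,f_\ell y)_\ell\bigr)=0 .
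\]
\end{lemma}

\begin{proof}
Let $W^\tau$ be $W$ with $g\in G_K$ acting as $\tau g\tau$. Since $\psi(\tau g\tau)=\psi(g)^{-1}$, the formula $[w,w']=e(w,\rho(\tau)w')$ defines a $G_K$-equivariant pairing $W\times W^\tau\to(A/\fa)(1)$. The map $y^\tau(g)=y(\tau g\tau)$ is a cocycle with values in $W^\tau$. Put $h=\tau\phi_\ell^{-1}\in G_K$. Conjugation by $\phi_\ell$ raises tame inertia to the power $\ell\equiv-1$, so $f_\ell y^\tau=h\,f_\ell y$ and $s_\ell y^\tau=-h\,s_\ell y$, where $h$ acts on $W$. Moreover $\rho(\tau)h=\psi(h)F_\ell$ on $W$. By \eqref{eq:cup}, the term indexed by $\ell$ is $-\inv_\lambda(x\cup y^\tau)$. All other local invariants of $x\cup y^\tau$ vanish, and the sum of all of them is zero.
\end{proof}

\subsection{Kolyvagin systems}
A \emph{level} on $Q\subseteq\cP$ is a family $\mathbf J=(J_\ell)_{\ell\in Q}$ of ideals of $A$ with $J_\ell\supseteq I_\ell$. We allow $J_\ell=A$, which amounts to discarding $\ell$. We put $J_n=\sum_{\ell\mid n}J_\ell$. The finest level is $\mathbf I=(I_\ell)$.

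\begin{definition}
A \emph{twisted Kolyvagin system} on $Q$ of level $\mathbf J$ is a family of classes $\kappa(n)\in H^1(K,\TT/J_n\TT)$, $n\in\cN(Q)$, such that $\kappa(n)$ is unramified outside $nNp$ and
\begin{equation}\label{eq:KS}
f_\ell\kappa(n\ell)=0,\qquad s_\ell\kappa(n\ell)=F_\ell\,f_\ell\kappa(n)\qquad\text{in }\TT/J_{n\ell}\TT
\end{equation}
whenever $n\ell\in\cN(Q)$. An \emph{unmodified} system is defined by omitting $F_\ell$ from \eqref{eq:KS}. Replacing $\TT$ by $\TT\otimes_AM$, we obtain systems with coefficients in a finite $A$-module $M$. For $M=A/\fa$ we speak of systems modulo $\fa$.
\end{definition}

These notions do not depend on our choices. Indeed, $G_K$ is transitive on the places above $\lambda$, and conjugation by $G_K$ preserves \eqref{eq:KS}. Changing $\sigma_\ell$ multiplies the classes $\kappa(n)$ with $\ell\mid n$ by a common unit. The usual way to suppress this unit is to tensor $\kappa(n)$ with $\bigotimes_{\ell\mid n}\sigma_\ell$. We may thus choose the place above each auxiliary prime as convenient. Unmodified systems of level $\mathbf I$ are the Kolyvagin systems of \cite[\S1.2]{How}, with no condition at $\Sigma$.

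The \emph{universal} systems on $Q$, of either kind, are the elements of
\[
\varprojlim_{\fa}\ \varinjlim_{\fb\subseteq\fa}\ \bigl\{\text{systems of level $\mathbf I$ modulo $\fa$ on }\{\ell\in Q: I_\ell\subseteq\fb\}\bigr\},
\]
where $\fa$ and $\fb$ are open ideals. For $Q\subseteq\cP_\tau$ this is the definition of \cite{MZ}, with $\chi_{n,\ell}=F_\ell$ or $\chi_{n,\ell}=\mathrm{id}$. To see this, note that two involutions that agree modulo a normal pro-$p$ subgroup are conjugate, by Sylow's theorem. Call a level $\mathbf J$ \emph{cofinal} if for every open $\fa$ there is an open $\fb$ such that $I_\ell\subseteq\fb$ implies $J_\ell\subseteq\fa$. A system of cofinal level gives a universal system by reduction.

A Selmer structure $\cF$ is a choice of $A$-submodules of $H^1(K_v,\TT)$ for $v\mid Np$. A class with values in a quotient of $\TT$ \emph{satisfies $\cF$} if its localizations lie in the images of these submodules.

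\subsection{Hypotheses and main result}
Norm-compatible systems $\{\bc(n)\}_{n\in\cN(\cP')}$ for $\TT$, on a set $\cP'\subseteq\cP$, are defined as in the introduction. An unramified local class is determined by its value at Frobenius, so we can write the congruence relation as
\begin{equation}\tag{E2}
(g\bc(n\ell))(\phi_\ell^2)\equiv F_\ell\,(g\bc(n))(\phi_\ell^2)\pmod{(F_\ell^2-1)\TT}\qquad\text{for all }g\in G_K .
\end{equation}
For $\TT=T$ this is condition (E2) of \cite{MZ}.

\begin{lemma}\label{lem:hyp}
\emph{(i)} If $R$ is a domain and $T\otimes\Frac(R)$ is irreducible, then \emph{(SI)} or \emph{(Sc)} holds.

\emph{(ii)} If $\bar\rho$ is irreducible and $\gcd(D_K,Np)=1$, then \emph{(Irr)} holds, and so does \emph{(Z)} if $p\geq5$.

\emph{(iii)} Under \emph{(SI)} or \emph{(Sc)}, we have $\TT^U=0$ for every open subgroup $U$ of $G_K$.
\end{lemma}

\begin{proof}
In (i) and (ii) irreducibility is absolute, because $\tau$ has the eigenvalues $1$ and $-1$.

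(i) If (SI) fails, then by Clifford's theorem an open normal subgroup $U$ acts as a sum of two characters over $\overline{\Frac(R)}$. If they are equal, then $\rho(g^2)=\chi(g)$ for $g\in U$. Otherwise some $h\in G_\Q$ interchanges them, and $\rho(ghgh^{-1})=\chi(g)$. In both cases the image contains the scalars $\chi(U)$.

(ii) By ramification, $\bar\rho(G_K)=\bar\rho(G_\Q)$. If (Z) fails, this group embeds in $\mathrm{PGL}_2$. By Dickson's classification it is dihedral, or its commutator subgroup has even order. In the first case the determinant has order at most $2$, so $p=3$. In the second case the group contains $-1$, the only involution in $\mathrm{SL}_2$, which is a contradiction.

(iii) Filtering by the powers of $\gamma-1$, we may take $\TT=T$. Under (Sc), $T^U$ is killed by a power of $p$, hence is zero. Under (SI), suppose that $T^U$ has an element whose annihilator is a prime $\fp$. Then $\fp$ is associated to $R$, and we get a nonzero invariant in $T\otimes R[\fp]_\fp$. This module is a sum of copies of $T\otimes k(\fp)$, contradicting (SI).
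\end{proof}

Under (Sc), let $\varepsilon_t\in\Gal(K(T)/K)$ act as the scalar $1+p^t$, for large $t$. Call $\cP'\subseteq\cP_\tau$ \emph{thick} if, for infinitely many $t$, it contains all primes whose Frobenius class meets some neighbourhood of $\tau\varepsilon_t$ in $\Gal(K(T)/\Q)$. The set $\cP'$ of \cite[\S2.8]{MZ} is thick. In the notation used there, take $\mathfrak t=(t,t_2)$ in the cofinal index set. A Frobenius equal to $\tau\varepsilon_t$ modulo $I_{(t+1,t_2)}$ equals $\tau$ modulo $I_{\mathfrak t}$, and it gives $(\ell+1\pm a_\ell)/p^t\equiv-2$ modulo $p$ in $R/J_{t_2}$.

Let $\bc$ be a norm-compatible system for $\TT$ on $\cP'$. We shall construct a Kolyvagin system on a set $\cP_0\supseteq\cP'$, in any of the following situations:
\begin{enumerate}[label=(\alph*)]
\item (SI) holds and $\cP'=\cP_0=\cP$;
\item (Sc) and (E2) hold and $\cP'=\cP_0=\cP$;
\item (Sc) and (E2) hold, $\cP'$ is thick and $\cP_0=\cP_\tau$.
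\end{enumerate}
In case (a), write $t_\ell=u_\ell a_\ell$ with $u_\ell$ a unit and multiply $\bc(n)$ by $\prod_{\ell\mid n}u_\ell$. This preserves $\bc_K$ and allows us to assume that $a_\ell=t_\ell$. For $\ell\in\cP'$ put
\[
I^\sharp_\ell=\begin{cases}I_\ell+\bigl((\ell+1)A:t_\ell\bigr)&\text{in case (a)},\\ I_\ell+\bigl(t_\ell A:\ell+1\bigr)&\text{in cases (b) and (c)},\end{cases}
\]
and put $I^\sharp_\ell=A$ for $\ell\in\cP_0\setminus\cP'$. This defines a level $\mathbf I^\sharp$ on $\cP_0$. Let $\bd(n)$ be the derivative classes, constructed in Section \ref{sec:der} below.

\begin{theorem}\label{thm:main}
In each of the cases \emph{(a)}, \emph{(b)}, \emph{(c)} the following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item There is a twisted Kolyvagin system $\kappa$ on $\cP_0$, of cofinal level, with $\kappa(1)=\bc_K$. Under \emph{(Z)} it can be taken of level $\mathbf I$.
\item Under \emph{(Z)} and \emph{(Irr)}, exactly one twisted system of level $\mathbf I$ on $\cP_0$ satisfies $\kappa(n)\equiv\bd(n)\bmod I_n^\sharp$ for all $n\in\cN(\cP')$.
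\item If $\TT=T$ and $\omega(n)$ is the number of prime factors of $n$, the classes
\[
(-1)^{\omega(n)(\omega(n)+1)/2}\,\tau^{\omega(n)}\kappa(n)
\]
form an unmodified system with the same level and the same first class as $\kappa$.
\end{enumerate}
If the $\bd(n)$ satisfy a Selmer structure $\cF$, then $\kappa$ can be taken to satisfy $\cF$. So does the system in \emph{(iii)}, provided that $\cF$ is stable under $\tau$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Derivative classes and their localizations}\label{sec:der}
Let $M_n=\TT\otimes\Z[\Delta_n]$, with the diagonal action of $G_K$. Shapiro's lemma identifies $H^1(K[n],\TT)$ with $H^1(K,M_n)$. Corestriction becomes the map induced by the projection $\pr_\ell\colon M_n\to M_{n/\ell}$. Let $C_n\colon G_K\to M_n$ be a cocycle representing $\bc(n)$. Its restriction to $G_{K[n]}$ represents $\sum_{g\in\Delta_n}g\bc(n)\otimes g$, and its restriction to any inertia group outside $\Sigma$ is a coboundary.

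For each $\ell$ choose a function $\delta_\ell\colon\Delta_\ell\to\Z/(\ell+1)$ with $\delta_\ell(\sigma_\ell g)=\delta_\ell(g)+1$. These functions give bijections $\Delta_n\to\Delta_1\times\prod_{\ell\mid n}\Z/(\ell+1)$ compatible with the projections.

\begin{lemma}\label{lem:cocycles}
The cocycles can be chosen so that $\pr_\ell C_n=a_\ell C_{n/\ell}$ for all $\ell\mid n$.
\end{lemma}

\begin{proof}
Suppose this has been done for the proper divisors of $n$, and take any $C_n$. By (E1), $\pr_\ell C_n-a_\ell C_{n/\ell}=\partial m_\ell$ with $m_\ell\in M_{n/\ell}$. The coboundary map is injective by Lemma \ref{lem:hyp}(iii), so $\pr_qm_\ell=\pr_\ell m_q$ for distinct primes $q,\ell\mid n$. For $1<d\mid n$, the $m_\ell$ with $\ell\mid d$ therefore have a common image $m_d\in M_{n/d}$. Let $\iota_d\colon M_{n/d}\to M_n$ be the section obtained by setting the coordinates $\delta_\ell$, $\ell\mid d$, equal to zero. With $\mu$ the M\"obius function, put $m=-\sum_{1<d\mid n}\mu(d)\iota_dm_d$. In $\pr_\ell m$ the terms indexed by $d$ and $d\ell$ cancel for $1<d\mid n/\ell$, so $\pr_\ell m=m_\ell$. Replace $C_n$ by $C_n-\partial m$.
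\end{proof}

Fix such cocycles and define
\[
D_n\colon M_n\to\TT/I_n\TT,\qquad \sum_gm_g\otimes g\longmapsto\sum_gm_g\prod_{\ell\mid n}\delta_\ell(g).
\]
For $h\in G_K$, the function $g\mapsto\delta_\ell(hg)-\delta_\ell(g)$ factors through $\Delta_1$. Hence $\prod\delta_\ell(hg)-\prod\delta_\ell(g)$ is a sum of functions each of which factors through some $\Delta_{n/\ell}$. Every value $m$ of $C_n$ has $\pr_\ell m\in I_nM_{n/\ell}$ for all $\ell\mid n$, by Lemma \ref{lem:cocycles}, and thus $D_n(hm)=hD_n(m)$. It follows that $D_n\circ C_n$ is a cocycle. We denote its class by $\bd(n)\in H^1(K,\TT/I_n\TT)$. It is unramified outside $nNp$, and $\bd(1)=\bc_K$. Its restriction to $K[n]$ is the usual Kolyvagin derivative of $\bc(n)$, summed over representatives of $\Delta_1$.

\begin{proposition}\label{prop:der}
The classes $\bd(n)$ reduce to a twisted Kolyvagin system of level $\mathbf I^\sharp$.
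\end{proposition}

\begin{proof}
Let $\ell\mid n$ and write $F=F_\ell$. Choose $m\in M_n$ such that $C_n-\partial m$ vanishes on the inertia group at $\lambda$. Its value at $\phi_\ell^2$ is then fixed by $\sigma_\ell$. So this value is the pullback $\tilde y$ of an element $y\in M_{n/\ell}$, when we view these modules as functions on $\Delta_n$ and $\Delta_{n/\ell}$. Thus
\begin{equation}\label{eq:local}
C_n(\sigma_\ell)=(\sigma_\ell-1)m,\qquad C_n(\phi_\ell^2)=(F^2-1)m+\tilde y .
\end{equation}
Put $b=\pr_\ell m$ and $x=C_{n/\ell}(\phi_\ell^2)$. Modulo $I_n$ we find
\[
f_\ell\bd(n)=\tfrac{\ell(\ell+1)}2D_{n/\ell}(y)=0,\qquad s_\ell\bd(n)=D_{n/\ell}(b),\qquad f_\ell\bd(n/\ell)=D_{n/\ell}(x).
\]
It remains to show that $b\equiv Fx$ modulo $I^\sharp_\ell$. Applying $\pr_\ell$ to \eqref{eq:local} gives $a_\ell x=(F^2-1)b+(\ell+1)y$. By \eqref{eq:CH}, this is the identity
\begin{equation}\label{eq:key}
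t_\ell Fb-a_\ell x=(\ell+1)(b-y)
\end{equation}
in the free $A$-module $M_{n/\ell}$. In case (a), it shows that $t_\ell(Fb-x)$ is divisible by $\ell+1$. Hence $Fb\equiv x$ modulo $I^\sharp_\ell$, and we conclude because $F^2\equiv1$. In cases (b) and (c), it shows that $(\ell+1)(b-y)$ is divisible by $t_\ell$. Hence $b\equiv y$, while $y\equiv Fx$ by (E2).
\end{proof}

\subsection{The choice of primes}
Let $H=\ker\rho\cap\ker\psi\subseteq G_K$, and let $\Omega$ be its fixed field, which is Galois over $\Q$. If $\cP_0=\cP$, let $\cC$ be the set of $g\in G_\Q\setminus G_K$ with $\Tr\rho(g)=0$ and $\chi(g)=-1$. If $\cP_0=\cP_\tau$, let $\cC$ be the set of $g\in G_\Q$ that are conjugate to $\tau$ in $\Gal(K(T)/\Q)$. In both cases $\cC H=\cC$, and $g^2\in H$ for $g\in\cC$.

For an open ideal $\fa$, let $K(\fa)$ be the extension of $K$ cut out by $\rho$ and $\psi$ modulo $\fa$. It is finite and Galois over $\Q$, and $\Omega=\bigcup_\fa K(\fa)$. Put
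\[
\cP^\sharp(\fa)=\{\ell\in\cP':I^\sharp_\ell\subseteq\fa\}.
\]
The following lemma does not involve the classes $\bc(n)$.

\begin{lemma}\label{lem:dense}
Let $g\in\cC$, let $L/\Q$ be finite Galois and let $\fa$ be open. There are infinitely many $\ell\in\cP^\sharp(\fa)$ with $\phi_\ell=g$ on $L$, for a suitable place above $\ell$.
\end{lemma}

\begin{proof}
We may assume that $L\supseteq K(\fa)$. If $\delta\in R$ is not a zero divisor, multiplication by $\delta$ is a homeomorphism of the compact ring $A$ onto its image. Therefore
\begin{equation}\label{eq:colon}
(\fb:\delta)\subseteq\fa\quad\text{for every sufficiently small open ideal }\fb .
\end{equation}

Consider case (a). We claim that $\delta=\Tr\rho(gh)$ is not a zero divisor for some $h\in G_L\cap\ker\chi$. Otherwise this group is covered by the finitely many closed sets $\{h:\Tr\rho(gh)\in\fp\}$, with $\fp$ associated to $R$. One of them contains a coset of $U_1=U\cap\ker\chi$, for some open normal subgroup $U$ of $G_\Q$. Then $\rho(U_1)$ does not span the endomorphisms of $T\otimes\overline{k(\fp)}$, so it stabilizes a line, by Burnside's theorem. The lines stable under $U_1$ are permuted by $G_\Q$. By (SI) there are infinitely many of them, so $U_1$ acts by scalars of determinant $1$. After shrinking $U$, the group $U_1$ acts trivially. Then $U$ acts through the abelian group $\chi(U)$, contradicting (SI).

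Take $h$ as in the claim, and note that $\delta\in\fa$. Take $\fb\subseteq\fa$ as in \eqref{eq:colon}. By Chebotarev's theorem, infinitely many $\ell$ have $\phi_\ell=gh$ on $LK(\fb)$. For these, $\ell+1\equiv0$ and $t_\ell\equiv\delta$ modulo $\fb$. Hence $I_\ell^\sharp\subseteq\fa+(\fb:\delta)=\fa$.

In cases (b) and (c), for all large $t$ there is $h\in G_L$ with $\rho(h)=1+p^t$. The element $\delta=1-(1+p^t)^2$ lies in $\fa$ and is not a zero divisor. If $\phi_\ell=gh$ on $LK(\fb)$, then $t_\ell\equiv0$ and $\ell+1\equiv\delta$ modulo $\fb$, and we conclude as before. In case (c) we take $t$ as in the definition of thickness, and $\fb$ so small that these primes lie in $\cP'$.
\end{proof}

Let $p^s$ be the characteristic of $A/\fa$. As $\det\rho=\chi$, the field $K(\fa)$ contains $\mu_{p^s}$. So $G_{K(\fa)}$ acts trivially on the modules $\TT/\fa'\TT$ with $\fa'\supseteq\fa$, and on their Cartier duals. For each of these finitely many modules $M$, the classes in $H^1_S(M)$ restrict to homomorphisms on $G_{K(\fa)}$. Let $L(\fa,S)$ be the Galois closure over $\Q$ of the field that all of them cut out. It is a finite abelian extension of $K(\fa)$, of exponent dividing $p^s$ and unramified outside $S$. By construction, \emph{if $I_\ell\subseteq\fa$, then the restriction of $\phi_\ell$ to $L(\fa,S)$ determines $f_\ell$ on each of these groups $H^1_S(M)$}.

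The field $\Omega(\fa)=\bigcup_S(\Omega\cap L(\fa,S))$ is abelian of bounded exponent over $K(\fa)$ and unramified outside $\Sigma$. It is therefore a number field. Call a level $\mathbf J$ on $\cP_0$ \emph{admissible} if $\phi_\ell^2$ is trivial on $\Omega(\fa)$ for all $\ell\in\cP_0$ and all open $\fa\supseteq J_\ell$.

\begin{lemma}\label{lem:adm}
\emph{(i)} There is a cofinal admissible level. Under \emph{(Z)}, the level $\mathbf I$ is admissible.

\emph{(ii)} Let $\mathbf J$ be admissible, let $\ell\in\cP_0$ and let $\fa\supseteq J_\ell$ be a proper open ideal. For every $S$ there is $g\in\cC$ with $g=\phi_\ell$ on $L(\fa,S)$.
\end{lemma}

\begin{proof}
(i) Put $J_\ell=\fm^i$, where $i\geq0$ is maximal such that $I_\ell\subseteq\fm^i$ and $\phi_\ell^2$ is trivial on $\Omega(\fm^i)$. The maximum exists since $I_\ell\ne0$. This level is admissible, because $\Omega(\fa)$ shrinks as $\fa$ grows. It is cofinal, because $\Omega(\fm^i)\subseteq K(\fb)$ for some open $\fb\subseteq\fm^i$, and $\phi_\ell^2$ is trivial on $K(\fb)$ when $I_\ell\subseteq\fb$.

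Assume (Z). Take an element of $G_K$ acting on $\bar T$ as a nontrivial scalar, and let $\varepsilon$ be its prime-to-$p$ part. Then $\psi(\varepsilon)=1$, and $\rho(\varepsilon)$ is a root of unity $\zeta\in R$ with $\zeta-1\in R^\times$. In particular $\varepsilon$ is central in $\Gal(\Omega/\Q)$. As $\chi(\varepsilon)=\zeta^2$, it acts as $\zeta$ on all the modules $M$ above and on their conjugates under $\tau$. The $G_K$-module $\Gal(L(\fa,S)/K(\fa))$ embeds in a finite product of these, so $\varepsilon-1$ is bijective on it. But $\varepsilon-1$ kills its quotient $\Gal(\Omega\cap L(\fa,S)/K(\fa))$. Hence $\Omega(\fa)=K(\fa)$, and $\mathbf I$ is admissible.

(ii) The image of $\phi_\ell^2$ lies in the pro-$p$ group $\Gal(\Omega/K(\fa))$. So on $\Omega$ the element $\phi_\ell$ is the product of an involution $g_0$ and a $p$-adic power of $\phi_\ell^2$. By admissibility, $g_0=\phi_\ell$ on $\Omega\cap L(\fa,S)$. Thus some $g\in G_\Q$ restricts to $g_0$ on $\Omega$ and to $\phi_\ell$ on $L(\fa,S)$. The involution $\rho(g)$ has determinant $-1$ modulo $\fm$, hence trace $0$ and determinant $-1$. If $\ell\in\cP_\tau$, then $g$ is conjugate to $\tau$ on $K(T)$ by Sylow's theorem.
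\end{proof}

\subsection{Exchanging a prime}

\begin{lemma}\label{lem:exchange}
Let $\fa$ be an open ideal, let $Q\subseteq\cP$ be finite and put $S=\Sigma\cup Q$. Let $\ell\ne\ell'$ be primes of $\cP\setminus Q$ and let $\fb\supseteq\fa+I_\ell$ be a proper ideal. Suppose that $\phi_{\ell'}=\phi_\ell$ on $L(\fb,S\cup\{\ell\})$. Let $\mathbf J$ be a level with $J_\ell=J_{\ell'}=\fb$, and let $\kappa$ be a twisted system of level $\mathbf J$ modulo $\fa$ on $Q\cup\{\ell'\}$. Then the restriction of $\kappa$ to $Q$ extends to such a system on $Q\cup\{\ell\}$. The extension satisfies every Selmer structure that $\kappa$ satisfies.
\end{lemma}

\begin{proof}
Put $W=\TT/\fb\TT$. Then $F_\ell$ and $F_{\ell'}$ induce the same involution $F$ of $W$, and $f_\ell=f_{\ell'}$ on $H^1_{S\cup\{\ell\}}(W^D)$. For $w\in W$, we look for a class $z(w)\in H^1_{S\cup\{\ell,\ell'\}}(W)$, trivial at $S$, with
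\[
f_\ell z(w)=0,\qquad s_\ell z(w)=w,\qquad s_{\ell'}z(w)=-w .
\]
By \eqref{eq:cup}, these data pair with $y\in H^1_{S\cup\{\ell\}}(W^D)$ to $-[w,f_\ell y]+[w,f_{\ell'}y]=0$. So $z(w)$ exists, by (PT). Since $W$ is free over $A/\fb$, we may take $z$ to be $A$-linear. Put $Y=f_{\ell'}\circ z$. Lemma \ref{lem:rec}, applied to $z(w)$ and $z(w')$, gives $(Yw,w')+(w,Yw')=0$. By \eqref{eq:adj}, $Y=aF$ for some $a\in A$.

For $n\in\cN(Q)$ we now work in $W/J_nW$. Let $w_n\in W$ lift
\[
Ff_\ell\kappa(n)=Ff_{\ell'}\kappa(n)=s_{\ell'}\kappa(n\ell'),
\]
and define
\[
\kappa(n\ell):=\kappa(n\ell')+z(w_n)-a\,\kappa(n)\in H^1(K,W/J_nW).
\]
Then $s_{\ell'}\kappa(n\ell)=0$, so $\kappa(n\ell)$ is unramified outside $n\ell Np$. In particular $f_\ell$ and $f_{\ell'}$ agree on it, and
\[
f_\ell\kappa(n\ell)=f_{\ell'}\kappa(n\ell)=aFw_n-af_{\ell'}\kappa(n)=0,\qquad s_\ell\kappa(n\ell)=w_n=Ff_\ell\kappa(n).
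\]
This is \eqref{eq:KS} at $\ell$. At the places above $S$, the class $\kappa(n\ell)$ has the same localizations as $\kappa(n\ell')-a\kappa(n)$. As $a$ does not depend on $n$, the relations \eqref{eq:KS} at the primes of $Q$ and the local conditions at $\Sigma$ are inherited from $\kappa$.
\end{proof}

\subsection{Uniqueness}
Let $g\in\cC$, put $F=\rho(g)$ and choose a basis of $T$ in which $F=\operatorname{diag}(1,-1)$. Let $E_{ij}$ be the matrix units and put $\eta=\gamma-\gamma^{-1}$. For $W=\TT/\fa\TT$, with $\fa$ any proper ideal, let $\cX\subseteq\End_A(W)$ be the additive group generated by the elements
\[
X_k=\psi(k)\rho(k)-\psi(k)^{-1}F\rho(k)F\qquad(k\in G_K).
\]
Thus $X_k$ is the difference of the actions of $k$ and $gkg^{-1}$. It is unchanged if $g$ is multiplied by an element of $H$.

\begin{lemma}\label{lem:vary}
Assume \emph{(Irr)}.
\begin{enumerate}[label=\emph{(\roman*)}]
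\item The $A$-span of $\cX$ contains $E_{12}$, $E_{21}$, $\eta E_{11}$ and $\eta E_{22}$.
\item Let $\fa\supseteq I_\ell$ be open and let $g=\phi_\ell$ on $K(\fa)$. For every $X\in\cX$ there is a product $h_X\in H$ of conjugates of $\sigma_\ell^{\pm1}$ such that
\[
y\bigl((gh_X)^2\bigr)=y(g^2)+Xs_\ell y\qquad\text{for all }y\in H^1(K,W).
\]
\item If $x\in H^1(K,W)$ and $x((gh)^2)=0$ for all $h\in H$, then $x|_H=0$. Under \emph{(Z)} it follows that $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $\bar\rho(G_{K_\infty})$ is normal in $\bar\rho(G_K)$, with cyclic quotient of odd order. If it stabilized exactly one or two lines over the algebraic closure, $\bar\rho(G_K)$ would stabilize each of them. If it consisted of scalars, $\bar\rho(G_K)$ would be abelian. So it is absolutely irreducible, and $\rho(G_{K_\infty})$ spans $\End_R(T)$ by Burnside's theorem and Nakayama's lemma. The same is then true of every coset. Taking $\psi(k)=1$ and $\psi(k)=\gamma$, we see that the span of $\cX$ contains $Y-FYF$ and $\gamma Y-\gamma^{-1}FYF$ for all $Y$.

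(ii) Cocycles are equivariant homomorphisms on $G_{K(\fa)}$, so for $h\in H$ we have
\begin{equation}\label{eq:square}
y((gh)^2)=y(g^2)+y(h)+y(ghg^{-1}).
\end{equation}
For $h=k\sigma_\ell k^{-1}$ we get $y(h)=k\,s_\ell y$. Also $ghg^{-1}$ is the conjugate of $\phi_\ell\sigma_\ell\phi_\ell^{-1}$ by $gk\phi_\ell^{-1}$, which acts on $W$ as $gkg^{-1}$. Hence $y(ghg^{-1})=-gkg^{-1}s_\ell y$. This settles $X=X_k$, and the last two terms of \eqref{eq:square} are additive in $h$.

(iii) Formula \eqref{eq:square} holds for any $\fa$, since $g^2\in H$. It gives $x(ghg^{-1})=-x(h)$ for all $h\in H$. Replacing $h$ by $khk^{-1}$, we obtain $X_kx(h)=0$ for all $k$. By (i), $x(h)=0$. Under (Z), $H^1(\Gal(\Omega/K),W)=0$ by Sah's lemma, applied to the central element $\varepsilon$ in the proof of Lemma \ref{lem:adm}.
\end{proof}

\begin{proposition}\label{prop:unique}
Assume \emph{(Z)} and \emph{(Irr)}. Let $M$ be a finite $A$-module and let $Q\subseteq\cP_0$ be a set of primes with $I_\ell M=0$. Suppose that $Q\supseteq Q_0:=\cP^\sharp(\fa)$ for some open ideal $\fa$. A twisted system $\kappa$ of level $\mathbf I$ on $Q$, with coefficients in $M$, that vanishes on $\cN(Q_0)$ is zero.
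\end{proposition}

\begin{proof}
As $H^0(K,\bar T)=0$, the functor $M\mapsto H^1_S(\TT\otimes M)$ is left exact on finite modules. By induction on the length of $M$, we may assume that $M=A/\fm$. Put $W=\bar T$. The elements of $\cX$ are then antidiagonal matrices.

We prove that $\kappa(n)=0$ by induction on the number of prime factors of $n$ outside $Q_0$. Let $\ell$ be such a factor, and let $S$ be the set of primes dividing $Npn/\ell$. For $d\in\cN(Q_0)$ prime to $n$, put $\xi(d)=\kappa(nd)$. By induction $\kappa(nd/\ell)=0$, so \eqref{eq:KS} shows that every $\xi(d)$ is trivial at $\ell$. By Lemma \ref{lem:adm}, choose $g\in\cC$ equal to $\phi_\ell$ on $L(\fm,S\cup\{\ell\})$. Fix $h\in H$ and put $v=\xi(1)((gh)^2)$, with coordinates $v_1,v_2$. By Lemma \ref{lem:vary}(iii), it suffices to show that $v=0$.

Let $X\in\cX$. Lemmas \ref{lem:dense} and \ref{lem:vary}(ii) provide $\ell'\in Q_0$, prime to $n$, with $F_{\ell'}=F$ on $W$ and $f_{\ell'}=f_\ell+Xs_\ell$ on $H^1_{S\cup\{\ell\}}(W)$. The form $e$, followed by the trace to $\mathbb F_p$, identifies $W$ with $W^D$. There is a linear map $z\colon W\to H^1_{S\cup\{\ell,\ell'\}}(W)$ whose values are trivial at $S$ and satisfy
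\[
f_\ell z(w)=Xw,\qquad s_\ell z(w)=w,\qquad s_{\ell'}z(w)=-w .
\]
This follows from (PT), since these data pair with $y$ to $e(Xw,s_\ell y)+e(w,Xs_\ell y)=\Tr(X)\,e(w,s_\ell y)=0$. By Lemma \ref{lem:rec} and \eqref{eq:adj}, $Y:=f_{\ell'}\circ z$ equals $X+aF$ for a scalar $a$.

For $Z\in\cX$, take $h_Z$ as in Lemma \ref{lem:vary}(ii), applied to $gh$ and $\ell$. Choose a new prime $q\in Q_0$ with $\phi_q=ghh_Z$ on $L(\fm,S\cup\{\ell,\ell'\})$. Then $f_q\xi(1)=v$, and $v'=f_q\xi(\ell')$ does not depend on $Z$. Also $B:=f_q\circ z$ equals $B_0+Z$, where $B_0$ does not depend on $Z$. Apply Lemma \ref{lem:rec} to $z(w)$ and $\xi(q)$, and then to $z(w)$ and $\xi(\ell'q)$. Using \eqref{eq:KS}, we get
\[
f_{\ell'}\xi(q)=B^*Fv,\qquad Y^*Ff_{\ell'}\xi(q)+B^*Fv'=0 .
\]
Eliminating $f_{\ell'}\xi(q)$ and subtracting the case $Z=0$ gives
\[
Y^*FZ^*Fv+Z^*Fv'=0 .
\]
This is linear in $Z$, so it holds for $Z=E_{12}$ and $Z=E_{21}$. The second coordinate of the first of these equations is $\pm X_{21}v_2$, and the first coordinate of the other is $\pm X_{12}v_1$. Thus $X_{21}v_2=X_{12}v_1=0$ for all $X\in\cX$, and $v=0$ by Lemma \ref{lem:vary}(i).
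\end{proof}

\subsection{From norm-compatible systems to Kolyvagin systems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\cF$ is given, all systems below are required to satisfy it.

(i) Let $\mathbf J$ be an admissible level. By Lemma \ref{lem:adm}(i), it is enough to construct a system of level $\mathbf J$. For a finite set $Q\subseteq\cP_0$ and an open ideal $\fa$, let $\mathcal K(Q,\fa)$ be the set of twisted systems on $Q$, of level $\mathbf J$ modulo $\fa$, whose first class is $\bc_K\bmod\fa$. This set is finite. We claim that it has an element that agrees with the reduction of $\bd$ on $\cN(Q\cap\cP^\sharp(\fa))$.

We may discard the primes with $J_\ell+\fa=A$. Let $\ell\in Q\setminus\cP^\sharp(\fa)$ and put $\fb=J_\ell+\fa$. By Lemmas \ref{lem:adm}(ii) and \ref{lem:dense}, there is a new prime $\ell'\in\cP^\sharp(\fa)$ with $\phi_{\ell'}=\phi_\ell$ on $L(\fb,\Sigma\cup Q)$. Replace $\ell$ by $\ell'$ in $Q$, and give $\ell'$ the level $\fb$. Repeat this with the new set. After finitely many steps we reach a subset of $\cP^\sharp(\fa)$, on which the reduction of $\bd$ is a twisted system by Proposition \ref{prop:der}. Now undo the replacements in reverse order, using Lemma \ref{lem:exchange}. This leaves unchanged the classes indexed by products of primes that were not replaced, which proves the claim.

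As $Q$ grows and $\fa$ shrinks, the sets $\mathcal K(Q,\fa)$ form a directed inverse system of nonempty finite sets. Its limit is nonempty. We have $H^1_S(\TT/J_n\TT)=\varprojlim_\fa H^1_S(\TT/(J_n+\fa)\TT)$, and the local conditions are closed. So an element of the limit is a twisted system on $\cP_0$ of level $\mathbf J$ with $\kappa(1)=\bc_K$.

(ii) Take $\mathbf J=\mathbf I$. Fix $\fa$, and pass to the limit over $Q$ only, using the elements described in the claim. We obtain a system $\kappa_\fa$ modulo $\fa$ on $\cP_0$ that agrees with $\bd$ on $\cN(\cP^\sharp(\fa))$. If $\fb\subseteq\fa$, the difference $\kappa_\fb-\kappa_\fa$ vanishes modulo $\fa$ on $\cN(\cP^\sharp(\fb))$. It therefore vanishes at every $n$, by Proposition \ref{prop:unique} applied to $M=A/(\fa+I_n)$ and the primes with $I_\ell M=0$. Hence the $\kappa_\fa$ come from a system $\kappa$ of level $\mathbf I$. The same argument proves uniqueness. Applying it to $M=A/(\fa+I_n^\sharp)$ and the primes with $I^\sharp_\ell M=0$, we get $\kappa(n)\equiv\bd(n)$ modulo $\fa+I^\sharp_n$ for all $\fa$, as required.

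(iii) On $H^1(K,T/J_nT)$ the action of $\tau$ equals that of $\phi_\ell$. Hence $f_\ell(\tau x)=F_\ell f_\ell x$ and $s_\ell(\tau x)=-F_\ell s_\ell x$ modulo $I_\ell$. Write $\omega=\omega(n)$. The class $\tau^{\omega+1}\kappa(n\ell)$ is transverse at $\ell$, and
\[
s_\ell\bigl(\tau^{\omega+1}\kappa(n\ell)\bigr)=(-F_\ell)^{\omega+1}F_\ell f_\ell\kappa(n)=(-1)^{\omega+1}f_\ell\bigl(\tau^\omega\kappa(n)\bigr).
\]
The signs in the statement absorb the factor $(-1)^{\omega+1}$.
\end{proof}

\section{Iwasawa theory}\label{sec:iw}

In this section $\Gamma=\Gal(K_\infty/K)$, so that $\TT=T^{\ac}$. Let $K_\alpha$ be the layer of degree $p^\alpha$ of $K_\infty/K$, and put $K_\alpha[n]=K_\alpha K[n]$.

\subsection{$p$-complete systems}
A \emph{$p$-complete norm-compatible system} on $\cP'$ is a family of classes $\bb(np^\alpha)\in H^1(K_\alpha[n],T)$, for $n\in\cN(\cP')$ and $\alpha\geq0$. We require them to be unramified outside $Np$, to be compatible under corestriction in $\alpha$, and to satisfy (E1) over each $K_\alpha$. The $p$-complete Euler systems of \cite[\S3.3]{MZ} are those that also satisfy (E2) over each $K_\alpha$. Put
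\[
\bc(n)=\varprojlim_\alpha\cor^{K_\alpha[n]}_{K[n]}\bigl(\bb(np^\alpha)\otimes1\bigr)\in\varprojlim_\alpha H^1\bigl(K[n],T\otimes\Z_p[\Gal(K_\alpha/K)]\bigr)=H^1(K[n],T^{\ac})
\]
and $\bb_K^{\ac}=\cor^{K[1]}_K\bc(1)$.

\begin{theorem}\label{thm:iw}
Let $\bb$ be a $p$-complete norm-compatible system. Assume one of \emph{(a)}, \emph{(b)}, \emph{(c)}, with \emph{(E2)} understood over each $K_\alpha$. Then Theorem \ref{thm:main} applies to $\bc$. In particular there is a twisted universal Kolyvagin system for $T^{\ac}$ on $\cP_0$ with $\kappa(1)=\bb^{\ac}_K$. Under \emph{(Z)} it comes from a twisted system of level $\mathbf I$.
\end{theorem}

\begin{proof}
The classes $\bc(n)$ are unramified outside $Np$, and they satisfy (E1) by transitivity of corestriction. The $\alpha$-th component of $\bc(n)$ restricts on $K_\alpha[n]$ to $\sum_hh\bb(np^\alpha)\otimes h$, where $h$ runs over $\Gal(K_\alpha[n]/K[n])$. This group does not depend on $n$, since $K_\infty/K$ is unramified outside $p$. As $\phi_\ell^2$ fixes all the fields $K_\alpha[n]$, we may evaluate at $\phi_\ell^2$ term by term. So (E2) for $\bb$ implies (E2) for $\bc$.
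\end{proof}

\subsection{The twist cannot be removed}

\begin{theorem}\label{thm:nogo}
Assume \emph{(Sc)} and \emph{(Irr)}. Every unmodified universal Kolyvagin system $\kappa$ for $T^{\ac}$, on a set of primes containing a thick set $\cP'$, has $\kappa(1)=0$.
\end{theorem}

\begin{proof}
Fix $h\in H$ and a proper open ideal $\fa$. Put $W=\TT/\fa\TT$, $F=\rho(\tau)$ and $v=\kappa(1)((\tau h)^2)\in W$. We first show that $\eta^2v=0$. Represent $\kappa$ modulo $\fa$ by a system on the primes of $\cP'$ with $I_\ell\subseteq\fb$. By Lemma \ref{lem:dense} in case (c), these primes realize any element of $\tau H$ on any number field. All the primes chosen below have Frobenius $\tau$ on $K(\fa)$. So in Lemma \ref{lem:rec} they all have the same form $(\,,)$, and the factors $\psi(\tau\phi_\ell^{-1})$ are $1$.

\textbf{Step 1.} Choose $\ell_1$ with $\phi_{\ell_1}=\tau$ on $L(\fa,\Sigma)$. Given $Y\in\cX$, take $h_Y$ as in Lemma \ref{lem:vary}(ii) for $\tau$ and $\ell_1$, and choose $\ell_2\neq\ell_1$ with $\phi_{\ell_2}=\tau h_Y$ on $L(\fa,\Sigma\cup\{\ell_1\})$. Write $f_i,s_i$ for $f_{\ell_i},s_{\ell_i}$. Both primes have Frobenius $\tau$ on $L(\fa,\Sigma)$, so $f_1$ and $f_2$ vanish on $H^1_\Sigma(W)$ and on $H^1_\Sigma(W^D)$. This has two consequences. First, $\kappa(\ell_1)$ and $\kappa(\ell_2)$, and then $\kappa(\ell_1\ell_2)$, lie in $H^1_\Sigma(W)$. Second, by (PT) there are linear maps $z_i\colon W\to H^1_{\Sigma\cup\{\ell_i\}}(W)$, with values trivial at $\Sigma$, such that $s_iz_i=\mathrm{id}$. By construction $f_2z_1=Y$. By Lemma \ref{lem:rec}, $f_1z_2=-Y^*$, $f_1z_1=aF$ and $f_2z_2=a'F$ for some $a,a'\in A$.

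\textbf{Step 2.} Given $Z\in\cX$, take $h_Z$ as in Lemma \ref{lem:vary}(ii) for $\tau h$ and $\ell_1$. Choose a third prime $q$ with $\phi_q=\tau hh_Z$ on $L(\fa,\Sigma\cup\{\ell_1,\ell_2\})$. Then $f_q\kappa(1)=v$. The elements $v'=f_q\kappa(\ell_2)$ and $v''=f_q\kappa(\ell_1\ell_2)$ do not depend on $Z$. Put $B_i=f_qz_i$. Then $B_1-Z$ and $B_2$ do not depend on $Z$ either. Pairing $z_1(w)$ and $z_2(w)$ with a class $y$ unramified outside $\ell_1\ell_2qNp$, Lemma \ref{lem:rec} gives
\begin{align}
f_1y&=aFs_1y-Y^*s_2y-B_1^*s_qy,\label{eq:R1}\\
f_2y&=Ys_1y+a'Fs_2y-B_2^*s_qy.\label{eq:R2}
\end{align}
Write $\sim$ for equality up to a term independent of $Z$. Taking $y=\kappa(q)$, $\kappa(\ell_2q)$ and $\kappa(\ell_1q)$ in turn, and using the unmodified relations, we find
\[
f_1\kappa(q)\sim-Z^*v,\quad f_2\kappa(q)\sim0,\quad f_1\kappa(\ell_2q)\sim-Z^*v',\quad f_2\kappa(\ell_1q)\sim-YZ^*v .
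\]
For $y=\kappa(\ell_1\ell_2q)$ the left side of \eqref{eq:R1} is zero. Subtracting the case $Z=0$, we obtain
\begin{equation}\label{eq:obstruction}
Y^*YZ^*v=aFZ^*v'+Z^*v'' .
\end{equation}

\textbf{Step 3.} Equation \eqref{eq:obstruction} is linear in $Z$. By Lemma \ref{lem:vary}(i) it holds for $Z^*=\eta E_{1j}$, $j=1,2$. The second coordinate of the right side is then zero, and $(Y^*Y)_{21}=2Y_{11}Y_{21}$ by \eqref{eq:adj}. Hence $\eta Y_{11}Y_{21}v=0$ for every $Y\in\cX$. Polarizing, we get
\[
\eta\,(Y_{11}Y'_{21}+Y'_{11}Y_{21})\,v=0
\]
for $Y,Y'$ in $\cX$, and therefore for $Y,Y'$ in its $A$-span. The choice $Y=\eta E_{11}$, $Y'=E_{21}$ gives $\eta^2v=0$.

\textbf{Step 4.} The ideal $\fa$ was arbitrary, and $\eta$ is not a zero divisor in $A$. So $\kappa(1)((\tau h)^2)=0$ in $\TT$ for all $h\in H$. By Lemma \ref{lem:vary}(iii), $\kappa(1)\in H^1(\Gal(\Omega/K),\TT)$. Choose $\varepsilon\in\Gal(\Omega/K)$ with $\rho(\varepsilon)=1+p^t$. It is central, so $\delta=(1+p^t)\psi(\varepsilon)-1$ kills $\kappa(1)$ by Sah's lemma. The augmentation of $\delta$ is $p^t$, so $\delta$ is not a zero divisor. The $\delta$-torsion of $H^1(K,\TT)$ is thus a quotient of $H^0(K,\TT/\delta\TT)$. This group is zero, as one sees from the $\fm$-adic filtration and $H^0(K,\bar T)=0$. Hence $\kappa(1)=0$.
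\end{proof}

\begin{remark}
For a twisted system, the same computation produces $Y^*FYF$ in place of $Y^*Y$. This matrix is the scalar $\det Y$, so no obstruction arises.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Elliptic curves, modular forms and families}
Condition (SI) holds for the Tate module of an elliptic curve without complex multiplication \cite{Ser}, and for the self-dual twist of the representation of a newform on $\Gamma_0(N)$ without complex multiplication \cite{Rib}. It also holds for any $T$ over a domain that has such a specialization, since matrices that are linearly independent after specialization are so generically. This covers Hida families without complex multiplication, whenever their self-dual twist is free of rank two. In these cases Theorems \ref{thm:main} and \ref{thm:iw} use only the norm relations, and they allow Eisenstein primes and primes dividing the class number of $K$. For Heegner points themselves the congruence is known, and the relations between their derivative classes are classical \cite{McC}.

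Let $E$ be an elliptic curve, ordinary at $p$, that satisfies the hypotheses of \cite[Theorem B]{How}. Then (Sc) and (Irr) hold, and the $\Lambda$-adic Heegner class is nonzero by \cite{Cor}. By Theorem \ref{thm:nogo} it is not the first class of an unmodified Kolyvagin system. Nor is it the first class of a system modified by signs depending only on $\omega(n)$, since such signs can be absorbed into the classes. The $\Lambda$-adic existence statements in \cite[\S2.3]{How} and \cite[\S4.1]{MZ} must therefore be read with the twist $F_\ell$. This does not affect the bounds on Selmer groups deduced from them, which are insensitive to such a twist \cite[\S2.7]{MZ}.

\subsection{A dihedral representation}
Take $p=3$, $K=\Q(\sqrt{-7})$ and $R=\Z_3[\mu_{12}]$, with uniformizer $\pi=\zeta_3-1$. Put $K'=\Q(\sqrt{-3})$. The ring class group of $K'$ of conductor $11$ is cyclic of order $4$. Let $\xi$ be a faithful character of it, and let $\bar T$ be the reduction of $\operatorname{Ind}_{K'}^\Q\xi$. This representation is absolutely irreducible and its image contains $-1$.

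Let $L$ be a finite Galois extension of $\Q$ that contains $\mu_9$, trivializes $\bar T$, and splits every class of $H^1(\Q,\bar T)$ unramified outside $\{3,11\}$. Choose a prime $r>11$, unramified in $L$, whose Frobenius is conjugate to $\tau$ on $L$. Then $r\equiv-1\bmod9$. The ring class field of $K'$ of conductor $r$ is cyclic of degree $(r+1)/3$ and totally ramified at $r$. Let $\nu$ be a character of order $3$ of its Galois group, and put
\[
T=\operatorname{Ind}_{K'}^\Q(\xi\nu)\otimes\langle\chi\rangle^{1/2},\qquad N=11r,
\]
where $\langle\chi\rangle$ is the pro-$3$ part of $\chi$. The induced representation has determinant the quadratic character of $K'$, so $\det T=\chi$. Its image is dihedral and has no quotient of order $3$, so the image of $T$ contains the scalars $1+3\Z_3$. The field $K$ has class number $1$ and discriminant prime to $Np$. Thus all the assumptions of \cite{MZ} hold, with $a_\ell=t_\ell$, and so do (Z) and (Irr).

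\begin{theorem}\label{thm:example}
There is a norm-compatible system for $T$ on $\cP$ such that no unmodified universal Kolyvagin system on $\cP$ has $\kappa(1)=\bc_K$.
\end{theorem}

\begin{proof}
Let $\chi_K$ be the quadratic character of $K$. By Tate's global Euler characteristic formula, there is a non-torsion class in $H^1(\Q,T\otimes\chi_K)$ unramified outside $7Np$. The inertia group at $7$ has no cohomology with values in $T\otimes\chi_K$. So the $(-1)$-eigenspace of $\tau$ on $H^1_\Sigma(T)$ has positive rank. Choose $x$ in it with nonzero reduction $\bar x\in H^1(K,\bar T)$. If $3\mid\ell+1$, then $\ell$ is inert in $K'$ and $t_\ell=0$. Thus $t_\ell/(\ell+1)\in R$ for all $\ell\in\cP$, and
\[
\bc(n)=\prod_{\ell\mid n}\frac{t_\ell}{\ell+1}\cdot\res_K^{K[n]}x
\]
is a norm-compatible system with $\bc_K=x$.

By the choice of $r$, every class of $H^1(\Q,\bar T)$ unramified outside $\{3,11\}$ is trivial at $r$. Poitou--Tate duality over $\Q$ then gives a class $z\in H^1(\Q,\bar T)$ that is trivial at $3$ and $11$, ramified at $r$ and unramified elsewhere. Under the cup product, $H^1(\Q_r,\bar T)$ is a nondegenerate quadratic plane in which the unramified line is isotropic. By reciprocity, $z$ spans the other isotropic line.

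Let $w\in T$ lift a nonzero element of $H^0(\Q_r,\bar T)$. The cocycle $g\mapsto\pi^{-1}(g-1)w$ defines a torsion class in $H^1(\Q_r,T)$, so its reduction is isotropic. This reduction is ramified, because a generator of inertia acts on $T$ as $\operatorname{diag}(\zeta_3,\zeta_3^{-1})$. Hence, locally at $r$, the class $z$ is the reduction of a torsion class. In particular, for every place $v\mid r$ of $K$, it is orthogonal to the image of $H^1(K_v,T)$ in $H^1(K_v,\bar T)$.

By \eqref{eq:square} and Lemma \ref{lem:vary}(iii), the maps $h\mapsto z((\tau h)^2)$ and $h\mapsto\bar x((\tau h)^2)$ are nonzero homomorphisms on $H$. Their values lie in the $(+1)$- and the $(-1)$-eigenspace of $\tau$ on $\bar T$, respectively. Choose $h$ outside both kernels. If $\ell$ has Frobenius $\tau h$ on a large enough number field, then $I_\ell$ is as small as we wish and $e(f_\ell z,f_\ell\bar x)\neq0$.

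Suppose that $\kappa$ is an unmodified universal system with $\kappa(1)=x$. Choose $s$ so large that $H^1(K_v,T/\pi^sT)$ and $H^1(K_v,T)$ have the same image in $H^1(K_v,\bar T)$ for $v\mid r$. Take $\ell$ as above such that $\kappa(\ell)$ is defined modulo $\pi^s$. Modulo $\pi$, all local invariants of $z\cup\kappa(\ell)$ away from $\lambda$ then vanish. By \eqref{eq:cup}, the invariant at $\lambda$ is $e(f_\ell z,s_\ell\kappa(\ell))=e(f_\ell z,f_\ell\bar x)\ne0$. This contradicts the reciprocity law.
\end{proof}

\end{document}
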